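\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Strong instability for generic DNLS]{Strong instability of the solitary waves for generic perturbations of the generalized derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We consider the equation
$$i\partial_tu+\partial_x^2u+i|u|^{2\sigma}\partial_xu=0$$
under small short-range Hamiltonian perturbations that keep the gauge and translation symmetries. For $\sigma>\sqrt3$ and a generic perturbation, we prove that the solutions below the action of an unstable solitary wave, outside its potential well, blow up in finite or infinite time. Hence these waves are strongly unstable, including those of critical frequency. The proof rests on a result valid for all $\sigma>0$: for a generic perturbation, every solution bounded in $H^1$ resolves into solitary waves along a set of times of density one. The unperturbed equation is not covered.
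\end{abstract}

\section{Introduction}
This paper concerns the fate of the unstable solitary waves of the generalized derivative nonlinear Schr\"odinger equation
\begin{equation}\label{g}
i\partial_tu+\partial_x^2u+i|u|^{2\sigma}\partial_xu=0,\qquad (t,x)\in\R^2 .
\end{equation}
For $\sigma=1$ it is an integrable model of Alfv\'en waves, and its $H^1$ solutions are global \cite{BP}. For $\sigma>1$ it is $L^2$-supercritical and locally well-posed in $H^1$ \cite{HO}, and simulations show collapse \cite{LSS2}. With $\rho=|u|^2$ and $j=\Im(\bar u\,\partial_xu)$, the conserved quantities are
$$M=\frac12\int\rho,\qquad P=-\frac12\int j,\qquad E=\frac12\|\partial_xu\|_{L^2}^2-\frac{J(u)}{2\sigma+2},$$
where $J(u)=-\int\rho^\sigma j$.

For $q=(\omega,c)$ with $c^2<4\omega$ there is a solitary wave $e^{i\omega t}\phi_q(x-ct)$, with
\begin{equation}\label{phi}
|\phi_q(x)|^{2\sigma}=\frac{(\sigma+1)(4\omega-c^2)}{2\sqrt\omega\cosh(\sigma\sqrt{4\omega-c^2}\,x)-c}.
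\end{equation}
The profile is a critical point of $S_q=E+\omega M+cP$, and we put $d(q)=S_q(\phi_q)$. Liu, Simpson and Sulem \cite{LSS} showed that all these waves are orbitally unstable when $\sigma\ge2$. For $1<\sigma<2$ they found a number $z_0\in(-1,1)$ such that the wave is stable for $c<2z_0\sqrt\omega$ and unstable for $c>2z_0\sqrt\omega$. At $c=2z_0\sqrt\omega$ the Hessian $d''$ is degenerate. Instability in this critical case was obtained by Fukaya \cite{F} for part of the range of $\sigma$, and in the whole range by Guo, Ning and Wu \cite{GNW} and by Miao, Tang and Xu \cite{MTX}. We set $z_0=-1$ when $\sigma\ge2$.

These results say that a solution leaves a small neighborhood of the wave, but not where it goes. Fukaya, Hayashi and Inui \cite{FHI} split $\{S_q<d(q)\}$ into two invariant sets, and proved that solutions in one of them, the potential well, are global and bounded. For the supercritical nonlinear Schr\"odinger equation, the virial identity gives blow-up in the other set, and hence strong instability \cite{BC}. That argument fails for \eqref{g}, because the derivative of the variance contains the term $\int x|u|^{2\sigma+2}$. We know of no published proof that solutions in the second set are unbounded. We prove this for generic equations near \eqref{g}.

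Fix a centered Gaussian $K$ with $\int K=1$, of any width. Put $n=K*\rho$ and $Z=Z_u=(n,\partial_xn)$. Given $\Phi=(h,\Psi)$, let
$$W(\rho)=\rho^\sigma+h(\rho),\qquad G(\rho)=\int_0^\rho W,\qquad g(\rho)=G(\rho)/\rho,$$
$$E_\Phi(u)=\frac12\int\big(|\partial_xu|^2+g(\rho)j+\rho\Psi(Z)\big)\,dx .$$
The Hamiltonian equation of $E_\Phi$ is
\begin{equation}\label{p}
i\partial_tu+\partial_x^2u+iW(\rho)\partial_xu=Vu,
\end{equation}
where
$$V=\Psi(Z)+K*\big(\rho\,\partial_1\Psi(Z)\big)-K'*\big(\rho\,\partial_2\Psi(Z)\big).$$
For $\Phi=0$ this is \eqref{g}. Let $a=1$ if $\sigma>1$, and $a=\sigma/2$ otherwise. The Fr\'echet space $\F$ of perturbations is the completion of $C_c^\infty(0,\infty)\times C_c^\infty(\R^2\setminus\{0\})$ for the norms
$$\|\Phi\|_k=\sum_{l\le k}\sup_{\rho>0}(1+\rho^{-a})\rho^l|h^{(l)}(\rho)|+\|\Psi\|_{C^k},\qquad k\geq 0.$$

\begin{defn}
A solution of \eqref{p} is a distributional solution in $L^\infty_{loc}([0,T);H^1)$. It is admissible if $E_\Phi(u(t))\le E_\Phi(u(0))$ for all $t$. A solitary wave is a nonzero solution $e^{i\omega t}\phi(x-ct)$. It is strongly unstable if every $H^1$-neighborhood of $\phi$ contains a datum for which no admissible solution is global and bounded in $H^1$.
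\end{defn}

For $\sigma>1$, admissible solutions exist and can be continued while their $H^1$ norm stays bounded (Section 2.2). A maximal one that is not global and bounded therefore blows up in finite or infinite time.

Let $S_q^\Phi=E_\Phi+\omega M+cP$. For $(q,\Phi)$ near a point $(q_0,0)$, the profile $\phi_{q_0}$ continues to a critical point $\phi_q^\Phi$ of $S_q^\Phi$ (Lemma \ref{cont}). Define
$$d^\Phi(q)=S^\Phi_q(\phi_q^\Phi),\qquad \K_q^\Phi=\big\{u\in H^1:\ S_q^\Phi(u)<d^\Phi(q),\ J(u)>J(\phi_q^\Phi)\big\}.$$
For $\Phi=0$ this is the second set of \cite{FHI}.

For each $\sigma$ and $K$ there is a dense $G_\delta$ set $\mathcal R\subset\F$ for which the following two theorems hold.

\begin{thm}\label{T1}
Let $\sigma>\sqrt3$ and $m_0>0$. Let $q_0=(\omega_0,c_0)$ satisfy $c_0^2<4\omega_0$ and $c_0\ge2z_0\sqrt{\omega_0}$. There is a neighborhood of $(q_0,0)$ with the following property. Suppose that $(q,\Phi)$ lies in it, that $\Phi\in\mathcal R$, and that $(d^\Phi)''(q)$ is negative semidefinite. Then no admissible solution of \eqref{p} with $u(0)\in\K_q^\Phi$ and $M(u(0))\le m_0$ is global and bounded in $H^1$.

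In particular, if $m_0>M(\phi_{q_0})$, the solitary wave with profile $\phi_q^\Phi$ is strongly unstable.
\end{thm}

The condition on the Hessian is automatic if $c_0>2z_0\sqrt{\omega_0}$. If $c_0=2z_0\sqrt{\omega_0}$, it holds on a curve where $(d^\Phi)''$ is degenerate, and on one side of that curve. The curve consists of the critical frequency waves of \eqref{p}, so these are strongly unstable. No decay, symmetry or closeness to the wave is required of $u(0)$. The action level is optimal, since $\phi_q^\Phi$ lies on the boundary of $\K_q^\Phi$.

\begin{thm}\label{T2}
Let $\sigma>0$ and $\Phi\in\mathcal R$, and let $u\in L^\infty([0,\infty);H^1)$ solve \eqref{p}. There is a set $\mathcal T\subset[0,\infty)$ of density one such that every sequence $t_k\to\infty$ in $\mathcal T$ has a subsequence along which
$$u(t_k)=\sum_{l=1}^m\phi_l(\cdot-x_k^l)+r_k^m,\qquad\lim_{m\to\infty}\limsup_{k\to\infty}\|r_k^m\|_{L^\infty}=0 .$$
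Here each $\phi_l$ is zero or the profile of a solitary wave of \eqref{p}, and $|x_k^l-x_k^{l'}|\to\infty$ for $l\ne l'$.
\end{thm}

Theorem \ref{T2} is a weak form, for this class of equations, of Komech's conjecture on generic equations with a symmetry group \cite{Ko}. That generic perturbations destroy non-solitary bound states by making them radiate is an idea of Sigal \cite{Si}. Testing a non-radiating solution against outgoing and incoming free waves follows Tao \cite{Ta}, and we use the gauge transformation of Hayashi and Ozawa \cite{HO}.

The main step is the following. If the modulus of a solution does not move rigidly, then $(t,x)\mapsto Z$ is somewhere a local diffeomorphism. A small bump added to $\Psi$ then acts as a point source in space-time. The source emits a high frequency wave that the rest of the nonlinearity cannot cancel, and a recurrent solution cannot emit such a wave. Theorem \ref{T1} follows because $\K^\Phi_q$ contains no solitary wave of mass at most $m_0$.

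Section 2 collects the functionals and some lemmas. Theorem \ref{T2} is proved in Section 3 and Theorem \ref{T1} in Section 4. A computation of $d''$ is left to the Appendix.

\begin{remark}
We do not prove that $0\in\mathcal R$, so strong instability for \eqref{g} itself is not settled here. Nor do we exclude infinite-time growth. Some restriction on $\Phi$ is needed in Theorem \ref{T2}, since for $\sigma=1$ equation \eqref{g} has bound states of two solitons with the same speed.
\end{remark}

\begin{remark}
Take $q=q_0=(\omega_0,0)$. By Lemma \ref{bar}, Theorem \ref{T1} applies to all data with $M\le m_0$ and $E_\Phi<-\omega_0m_0$. Such a negative energy criterion is false for $\sigma$ near $1$. Indeed, by \cite[Lemma 2]{GNW},
$$(\sigma+1)E(\phi_q)=(\sigma-1)\omega M(\phi_q)-cP(\phi_q),$$
which is negative for fixed $q$ with $c>0$ and $\sigma$ near $1$.
\end{remark}

\section{Preliminaries}

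\subsection{Notations}
We write $(u,v)=\int u\bar v$, $\langle u,v\rangle=\Re(u,v)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R)}$.

Let $X_A$ be the set of continuous $v:\R^2\to\mathbb C$ with
$$\|v(t)\|_{H^1}\le A,\qquad\|v(t)-v(s)\|_{H^{-1}}\le A|t-s|\qquad(t,s\in\R).$$
By interpolation,
\begin{equation}\label{hol}
\|v(t)-v(s)\|_2\lesssim_A|t-s|^{1/2},\qquad\|v(t)-v(s)\|_\infty\lesssim_A|t-s|^{1/4}.
\end{equation}
So $X_A$ is compact and metrizable for locally uniform convergence. If $\Phi_k\to\Phi$, $v_k\to v$ in $X_A$, and $v_k$ solves \eqref{p} for $\Phi_k$, then $v$ solves \eqref{p} for $\Phi$.

Let $\F_\delta$ be the set of $\Phi$ with $W=0$ on $[0,\delta]$ and $\Psi=0$ on the disc $\{|\xi|\le\delta\}$. It is a closed affine subspace of $\F$, and it grows as $\delta$ decreases. The union of these subspaces is dense, because $a<\sigma$.

\subsection{Conservation laws}
The nonlinear term $Vu-iW\partial_xu$ is bounded in $L^2$ on bounded sets of $H^1$, and $\int V\partial_x\rho=\int\partial_x(\rho\Psi(Z))=0$. After mollifying, one finds that every solution conserves $M$ and $P$ and satisfies
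\begin{equation}\label{mass}
\partial_t\rho+\partial_x\big(2j+G(\rho)\big)=0 .
\end{equation}
The same bound shows that $J$ and $E_\Phi-\frac12\|\partial_xu\|_2^2$ are Lipschitz for the $L^2$ norm on bounded sets of $H^1$.

For $\sigma>1$, admissible solutions are obtained as in \cite[Chapter 3]{Ca}. Project \eqref{p} on a bounded interval of frequencies. The projected flow conserves $M$ and $E_\Phi$. While its $H^1$ norm is at most $A$, \eqref{hol} gives $\|\partial_xu(t)\|_2^2\le\|\partial_xu(0)\|_2^2+C_At^{1/2}$. So the approximations stay bounded for a time depending only on $\|u(0)\|_{H^1}$. A weak limit is a solution. The convergence is strong in $L^2$ by conservation of mass, and this gives the energy inequality.

\subsection{Some functionals}
By \eqref{mass}, $\partial_tn=-K'*(2j+G(\rho))$. Hence $Z_v$ is of class $C^1$ for each solution $v\in X_A$. For two solutions $u,v\in X_A$ with the same $h$, an integration by parts gives
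\begin{equation}\label{Z}
\|Z_u-Z_v\|_{C^1([-1,1]\times\R)}\lesssim\sup_{|t|\le1}\|u(t)-v(t)\|_2 .
\end{equation}
The Jacobian of $Z_v$ is
$$\Delta_v=\partial_tn\,\partial_x^2n-\partial_xn\,\partial_t\partial_xn .$$
With the above formula for $\partial_tn$, the number $\Delta_v(0,0)$ is defined and continuous on all of $X_A\times\F$.

For fixed $q_0$ with $c_0^2<4\omega_0$, put
$$L=\|\partial_xu\|_2^2+2\omega_0M+2c_0P\sim\|u\|_{H^1}^2,\qquad I=L-J .$$
Then $S_{q_0}=\frac12L-\frac1{2\sigma+2}J$. Also $J_*:=J(\phi_{q_0})=L(\phi_{q_0})=\frac{2\sigma+2}\sigma d(q_0)$. We use three known facts, the first two for $\sigma>1$.

(F1) \cite[Theorem 1.1 and Appendix A]{FHI}. The minimum of $S_{q_0}$ on $\{I=0\}\setminus\{0\}$ is $d(q_0)$. It is attained only on the orbit of $\phi_{q_0}$ under phase rotations and translations. Equivalently,
\begin{equation}\label{sob}
J(u)\le J_*^{-\sigma}L(u)^{\sigma+1},
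\end{equation}
with equality only for multiples of elements of the orbit. Up to symmetries, the solitary waves of \eqref{g} in $H^1$ are the $\phi_q$ with $c^2<4\omega$ and, when $\sigma<2$, their limits at $c=2\sqrt\omega>0$.

(F2) \cite[Theorem 3.1]{LSS}. At $\phi=\phi_{q_0}$, the form $S''_{q_0}(\phi)$ has one negative direction and kernel spanned by $i\phi$ and $\partial_x\phi$, and it is coercive on a complement of these. We have $\langle S''_{q_0}(\phi)\phi,\phi\rangle<0$. As in \cite[Proposition 1]{GNW}, for $y\perp i\phi,\partial_x\phi$ it follows that
\begin{equation}\label{coer}
\langle S''_{q_0}(\phi)y,y\rangle\ge C^{-1}\|y\|_{H^1}^2-C\langle J'(\phi),y\rangle^2 .
\end{equation}

(F3) \cite{HK}. A bounded sequence $u_k$ in $H^1$ has a subsequence with a decomposition of the form in Theorem \ref{T2}. The profiles $\phi_l$ are the weak limits of $u_k(\cdot+x_k^l)$, and $\liminf L(u_k)\ge\sum L(\phi_l)$.

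The nonlinear terms of $E_\Phi$ pass to weak limits near each center $x^l_k$. They are negligible away from the centers, where $u_k$ is uniformly small. Therefore
\begin{equation}\label{split}
\lim J(u_k)=\sum J(\phi_l),\qquad\liminf S_q^\Phi(u_k)\ge\sum S_q^\Phi(\phi_l).
\end{equation}

\subsection{Useful lemmas}

\begin{lem}\label{hess}
Let $\sigma>\sqrt3$, $z=c/(2\sqrt\omega)$ and $p=P(\phi_q)/(\sqrt\omega M(\phi_q))$. Then $p$ depends only on $z$, $|p|<1$ and $p>-z$. For $e=(e_1,e_2)$,
\begin{equation}\label{dd}
\begin{aligned}
d''(q)(e,e)=\frac{M(\phi_q)}{4\sigma}\Big[&\frac{p-(\sigma-1)}{1+z}\Big(\frac{e_1}{\sqrt\omega}+e_2\Big)^2\\&-\frac{p+\sigma-1}{1-z}\Big(\frac{e_1}{\sqrt\omega}-e_2\Big)^2\Big].
\end{aligned}
\end{equation}
We have $p+\sigma-1>0$, and $d''$ is negative definite for $z>z_0$. If $\sigma<2$, then $z_0$ is the only zero of $p-(\sigma-1)$, $z_0<0$, and $p'(z_0)<0$.
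\end{lem}
The proof is in the Appendix.

\begin{lem}\label{cont}
Let $\sigma>1$. For $(q,\Phi)$ near $(q_0,0)$, the functional $S_q^\Phi$ has exactly one critical orbit near that of $\phi_{q_0}$. It contains a point $\phi_q^\Phi$ of class $C^2$ in $q$. Moreover $d^\Phi\in C^3$ and $\nabla d^\Phi=(M,P)(\phi_q^\Phi)$. As $(q,\Phi)\to(q_0,0)$, the $q$-derivatives of $\phi^\Phi_q$ up to order two, and of $d^\Phi$ up to order three, tend to their values at $(q_0,0)$.
\end{lem}
\begin{proof}
The function $\zeta\mapsto g(|\zeta|^2)\bar\zeta$ is $C^3$ on $\mathbb C$, and it depends continuously on $h$ in $C^3_{loc}$. So $S_q^\Phi$ is $C^3$ on $H^1$, and its derivatives depend continuously on $\Phi$, uniformly on bounded sets.

Let $\phi=\phi_{q_0}$. Every orbit near $\phi$ meets the slice $\phi+\{i\phi,\partial_x\phi\}^\perp$ near $\phi$. By (F2) and the implicit function theorem, the restriction of $S^\Phi_q$ to the slice has a unique critical point $u$ near $\phi$, with the stated regularity. There $(S^\Phi_q)'(u)$ is a combination of $i\phi$ and $\partial_x\phi$. By the symmetries it is orthogonal to $iu$ and $\partial_xu$, so it vanishes. The formula for $\nabla d^\Phi$ follows and gives the third derivative.
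\end{proof}

\begin{lem}\label{rigid}
A nonzero solution $v\in X_A$ with $|v|\Delta_v\equiv0$ is a solitary wave.
\end{lem}
\begin{proof}
Fix $t$. The functions $\partial_tn$ and $\partial_xn\not\equiv0$ are real analytic in $x$, and $\Delta_v$ is their Wronskian. It vanishes on an interval, so $\partial_tn=-c(t)\partial_xn$ on $\R$. Since $\widehat K$ has no zeros,
\begin{equation}\label{flux}
2j+G(\rho)=c(t)\rho .
\end{equation}
Integrating in $x$ shows that $c(t)$ is continuous. By \eqref{mass}, $\rho(t)$ is then a translate of $\rho(0)$. So $\int G(\rho)$ is constant, and conservation of $M$ and $P$ shows that $c$ is constant.

Let $w(t,x)=v(t,x+ct)$. It solves a linear equation
\begin{equation}\label{lin}
i\partial_tw+\partial_x^2w+ib_1(x)\partial_xw=b_2(x)w
\end{equation}
with bounded coefficients. Take an interval $Y$ on which $w(0)\ne0$. On $Y$, neither $|w|$ nor, by \eqref{flux}, $\partial_x\arg w$ depends on $t$. So $w=e^{i\theta(t)}w(0)$ on $Y$, and \eqref{lin} forces $\theta(t)=\omega t$ for a constant $\omega$.

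Convolve $(\partial_t-i\omega)w$ in $t$ with a Schwartz function of compact spectrum. The result $\tilde w$ solves \eqref{lin} and vanishes on $\R\times Y$. Bernstein's inequality gives $\sup_t|\partial_t\tilde w|\lesssim\sup_t|\tilde w|$. Gronwall's inequality in $x$, applied to $\sup_t(|\tilde w|+|\partial_x\tilde w|)$, now gives $\tilde w=0$. Hence $w=e^{i\omega t}w(0)$ everywhere.
\end{proof}

\section{Non-radiating solutions and the soliton resolution}

\subsection{Invariant measures}
We call $v\in X_A$ \emph{non-radiating} if, for every $\psi\in L^2$,
$$\liminf_{t\to+\infty}|(v(t),e^{it\partial_x^2}\psi)|=\liminf_{t\to-\infty}|(v(t),e^{it\partial_x^2}\psi)|=0 .$$
Let $\M_A(\Phi)$ be the set of Radon measures $\nu$ on $X_A\setminus\{0\}$ that are supported on solutions of \eqref{p}, are invariant under translations in $(t,x)$, and satisfy
\begin{equation}\label{nu}
\int|v(0,0)|^2\,d\nu(v)\le A^2 .
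\end{equation}
On a compact subset of $X_A\setminus\{0\}$, the integral of $|v|^2$ over some fixed square is bounded below. By \eqref{nu} and invariance, these measures are therefore uniformly bounded on compact sets. So if $\Phi_k\to\Phi$ and $\nu_k\in\M_A(\Phi_k)$, a subsequence converges vaguely to an element of $\M_A(\Phi)$.

\begin{lem}\label{rec}
If $\nu\in\M_A(\Phi)$, then $\nu$-almost every $v$ is non-radiating.
\end{lem}
\begin{proof}
We use the mass transport principle of Palm theory. Let $Y$ be a Borel set invariant under translations in $x$. By invariance of $\nu$ and conservation of mass,
\begin{align*}
\int_Y|v(t,0)|^2d\nu&=\int_Y\int_\R\frac{|v(t,0)|^2|v(0,x)|^2}{\|v(0)\|_2^2}\,dx\,d\nu\\
&=\int_Y\int_\R\frac{|v(t,-x)|^2|v(0,0)|^2}{\|v(0)\|_2^2}\,dx\,d\nu=\int_Y|v(0,0)|^2d\nu .
\end{align*}
Thus time shifts preserve the finite measure $|v(0,0)|^2d\nu$ on the $\sigma$-algebra of such sets. On that $\sigma$-algebra it has the same null sets as $\nu$.

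Apply the Poincar\'e recurrence theorem to the countably many sets
$$\big\{v:\ \inf_y\|v(0)\|_{L^2(|x-y|>R)}<1/k\big\},\qquad k,R\in\mathbb N .$$
For almost every $v$ and every $k$, we get an $R$ such that $v(t)$ satisfies this inequality at arbitrarily large positive and negative times. At those times, for $\psi\in L^1\cap L^2$,
$$|(v(t),e^{it\partial_x^2}\psi)|\le\|\psi\|_2/k+CA\sqrt{R/|t|}\,\|\psi\|_1 .$$
The lemma follows by density.
\end{proof}

\subsection{The radiation estimate}

\begin{prop}\label{rad}
Let $\Phi=(h,\Psi)\in\F_\delta$, and let $v\in X_A$ solve \eqref{p}. Assume
\begin{equation}\label{bad}
v(0,0)\ne0,\qquad|Z_v(0,0)|>\delta,\qquad\Delta_v(0,0)\ne0 .
\end{equation}
Then there is $r>0$ with the following property. For every $k$ there are functions $\Psi_N\in C_c^\infty(\{|\xi|>\delta\})$, tending to $0$ in $C^k$, such that for large dyadic $N$, equation \eqref{p} for $(h,\Psi+\Psi_N)$ has no non-radiating solution $u\in X_A$ with
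\begin{equation}\label{near}
\sup_{|t|\le1}\|u(t)-v(t)\|_2\le r .
\end{equation}
\end{prop}

\begin{proof}
The proof has five steps. The number $r$ is fixed in the first two, independently of $k$. All constants are independent of $N$ and $u$.

\emph{Step 1, the source.} The map $Z_v$ is a $C^1$ diffeomorphism near $(0,0)$. By Sard's theorem it has a regular value $\xi_*=Z_v(t_*,x_*)$ with $|t_*|<\frac12$, $v(t_*,x_*)\ne0$ and $|\xi_*|>\delta$. On $[-1,1]\times\R$ we have $Z_v\to0$ uniformly as $|x|\to\infty$. So $\xi_*$ has finitely many preimages in this strip.

Let $r$ be small, and let $u\in X_A$ be a solution with the same $h$ that satisfies \eqref{near}. By \eqref{Z}, $Z_u$ is uniformly bi-Lipschitz on fixed separated neighborhoods of these preimages in the strip, and it stays away from $\xi_*$ in the rest of the strip. It equals $\xi_*$ at a point $(t_1,x_1)$ near $(t_*,x_*)$, with $|t_1|<\frac12$ and $|u(t_1,x_1)|\gtrsim1$.

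Take $0\le\zeta\in C_c^\infty(\R^2)$ with $\int\zeta=1$, and set
$$B=3k+10,\qquad\epsilon=N^{-B},\qquad\eta=N^{-3},\qquad\Psi_N(\xi)=\epsilon\eta^{-2}\zeta\Big(\frac{\xi-\xi_*}\eta\Big).$$
Then $\|\Psi_N\|_{C^{k+1}}\lesssim N^{-1}$. Suppose that $u$ is a non-radiating solution as in the statement. Write its equation as
\begin{equation}\label{eq}
i\partial_tu+\partial_x^2u=\mathcal N:=-iW(\rho)\partial_xu+V_0u+f,\qquad f=\Psi_N(Z_u)u .
\end{equation}
The potential $V_0$ consists of $\Psi(Z_u)$ and the two convolution terms of $\Psi+\Psi_N$. All its $x$-derivatives are bounded, and $\|f(t)\|_2+\|\mathcal N(t)\|_2\lesssim1$. For $|t|\le1$, the source $f$ is supported in a bounded number of separated discs of radius $O(\eta)$. Hence, on this time interval,
\begin{equation}\label{f}
\|f\|_{L^1_{t,x}}\lesssim\epsilon,\qquad\|f\|_{L^{4/3}_tL^1_x}\lesssim\epsilon\eta^{-1/4}=\epsilon N^{3/4}.
\end{equation}

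\emph{Step 2, the equation outside a cone.} Choose $R$ with $\|v(0)\|_{L^2(|x|>R)}\le r$. Fix $t\ne0$. Integrate \eqref{mass} against a cutoff that vanishes for $|x|\le R$, equals $1$ for $|x|\ge R+\beta|t|$, and is linear in between. This gives
$$\|u(t)\|^2_{L^2(|x|\ge R+\beta|t|)}\le4r^2+C/\beta .$$
For small $r$ and large $\beta$, the $H^1$ bound makes $|u|$ as small as we like in this region.

For $\mu\ge1$, let $U_\mu$ be the image of $u$ under a smooth Fourier multiplier equal to $1$ on $[-\mu,\mu]$ and supported in $[-2\mu,2\mu]$. After enlarging $R$, we may assume that $|u|^2$, $|U_\mu|^2$ and $|Z_u|$ are less than $\delta$ outside
$$\Gamma=\{|x|\le R+\beta|t|\}.$$
So $W(\rho)$, $W(|U_\mu|^2)$ and $f$ vanish outside $\Gamma$, and $V_0$ decays like a Gaussian in the distance to $\Gamma$. Note also that $W$ is smooth on $[0,\infty)$, since $\Phi\in\F_\delta$.

\emph{Step 3, testing against fast free waves.} Put $\gamma=1/(32B+2)$. For a large dyadic $\lambda$, let
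$$\tau=\lambda^{-1+\gamma},\qquad\mu=\lambda^{1-\gamma},\qquad U=U_\mu,\qquad\Theta=\frac12\int_{-\infty}^xW(|U|^2)\,dx' .$$
Let $\widetilde\Pi^\pm$ be smooth multipliers supported in $\pm[\lambda/4,4\lambda]$ and equal to $1$ on $\pm[\lambda/3,3\lambda]$. Let $R_0=R+\beta+1$. For $\|\varphi\|_2\le1$, call $\psi_0=\widetilde\Pi^\pm\varphi$ \emph{forward} if $\varphi$ is supported in $\{\pm x\ge-R_0\}$, and \emph{backward} if $\varphi$ is supported in $\{\pm x\le R_0\}$.

Let $|t_0|\le1-\tau$ and $\psi(t)=e^{i(t-t_0)\partial_x^2}\psi_0$. We claim that for forward $\psi_0$ and every $l$,
\begin{equation}\label{test}
\begin{aligned}
\Big|\big(e^{i\Theta}u(t_0),\psi_0\big)&-i\int_{t_0}^{t_0+\tau}(e^{i\Theta}f,\psi)\,dt\Big|\\
&\lesssim_l\lambda^{-\frac12+\gamma}\sup_{|t-t_0|\le\tau}\|u-U\|_2+\lambda^{-l}.
\end{aligned}
\end{equation}
For backward $\psi_0$ the same holds with $t_0-\tau$ as upper limit. We treat $\widetilde\Pi^+$ and the forward case; the other cases are symmetric.

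Let $s=t-t_0\ge\tau$, so that $\lambda s\ge\lambda^\gamma$. All group velocities of $\psi$ are at least $\lambda/2$. Non-stationary phase gives
$$\|\psi(t)\|_{L^2(x\le\lambda s/8)}\lesssim_l(\lambda s)^{-l}.$$
On $x\ge\lambda s/8$ the distance to $\Gamma$ is at least $\lambda s/16$. By Step 2, $|(\mathcal N,\psi)|\lesssim_l(\lambda s)^{-l}$. Now integrate $i\frac d{dt}(u,\psi)=(\mathcal N,\psi)$ from $t_0+\tau$ to $+\infty$. Since $u$ is non-radiating, $(u,\psi)=O(\lambda^{-l})$ at time $t_0+\tau$, for every $l$. The phase $\Theta$ does not depend on $x$ to the right of $\Gamma$. So also
\begin{equation}\label{exit}
(e^{i\Theta}u,\psi)\big|_{t=t_0+\tau}=O(\lambda^{-l}).
\end{equation}

On $[t_0,t_0+\tau]$ we use the gauged equation
$$(i\partial_t+\partial_x^2)(e^{i\Theta}u)=e^{i\Theta}\Big[\mathcal Bu+i\big(W(|U|^2)-W(\rho)\big)\partial_xu+f\Big],$$
where $\mathcal B=V_0-\partial_t\Theta+i\partial_x^2\Theta-(\partial_x\Theta)^2$. We have
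\begin{equation}\label{B}
\|\partial_x^l\mathcal B\|_\infty\lesssim\mu^{l+\frac12},\qquad\|\partial_x^le^{i\Theta}\|_\infty\lesssim\mu^l .
\end{equation}
These bounds follow from Bernstein's inequality, $u\in H^1$ and $\partial_tu\in H^{-1}$, except for the bound on $\|\partial_t\Theta\|_\infty$. For that one, use $\partial_tU=i\partial_x^2U+O_{L^2}(1)$ and integrate by parts:
$$\partial_t\Theta=-\int_{-\infty}^xW'(|U|^2)\,\partial_x\Im(\bar U\partial_xU)+O(1)=O\big(1+\|\partial_xU\|_\infty+\|\partial_xU\|_2^2\big).$$

The wave $\psi$ has frequency about $\lambda$, and $\mu/\lambda=\lambda^{-\gamma}$. So \eqref{B} and repeated integration by parts give $(e^{i\Theta}\mathcal BU,\psi)=O(\lambda^{-l})$ for every $l$. The term $\mathcal B(u-U)$ contributes $O(\lambda^{1/2}\|u-U\|_2)$. So does the term with $\partial_xu$, because $\|\psi\|_\infty\lesssim\lambda^{1/2}$. Integrating over a time $\tau$ and using \eqref{exit} proves \eqref{test}.

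\emph{Step 4, the high frequencies of $u$.} Let $\Pi^\pm$ be the Littlewood--Paley pieces supported in $\pm[\lambda/2,2\lambda]$. Write $1=\chi_++\chi_-$, with smooth $\chi_\pm$ supported in $\{\pm x\ge-1\}$. For $\|\varphi\|_2\le1$,
$$(u(t_0),\Pi^+\varphi)=\sum_\pm\big(e^{i\Theta}u(t_0),\,e^{i\Theta}\chi_\pm\Pi^+\varphi\big).$$
By \eqref{B}, applying $\widetilde\Pi^+$ changes $e^{i\Theta}\chi_\pm\Pi^+\varphi$ by $O(\lambda^{-l})$ in $L^2$. It produces one forward and one backward function. The same holds for $\Pi^-$. Combine \eqref{test}, \eqref{f} and the Strichartz estimate $\|\psi\|_{L^4_tL^\infty_x}\lesssim1$. This gives
\begin{equation}\label{LP}
\|\Pi^\pm u(t_0)\|_2\lesssim\epsilon N^{3/4}+\lambda^{-\frac12+\gamma}\sup_{|t-t_0|\le\tau}\|u-U\|_2+\lambda^{-l}.
\end{equation}

Let $b(\Lambda,T)$ be the supremum over $|t|\le T$ of the $L^2$ norm of the part of $u(t)$ with frequencies at least $\Lambda$ in absolute value. For $0\le m\le8B$ put
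$$\Lambda_m=N^{1-(2m+1)\gamma}\ge N^{1/2},\qquad T_m=\frac34+\frac m{64B}.$$
Sum \eqref{LP} over $\Lambda_m/2\le\lambda\le N^B$. Higher frequencies contribute $O(\epsilon)$ by the $H^1$ bound. For large $N$ we have $(\Lambda_m/2)^{1-\gamma}\ge\Lambda_{m+1}$, so for $m<8B$,
$$b(\Lambda_m,T_m)\lesssim\epsilon N^{3/4}\log N+N^{-1/8}\,b(\Lambda_{m+1},T_{m+1}).$$
Iterate $8B$ times and use $b\le A$. We obtain
\begin{equation}\label{high}
b\big(N^{1-\gamma},\tfrac34\big)\lesssim\epsilon N^{3/4}\log N .
\end{equation}

\emph{Step 5, the contradiction.} Take $\lambda=N$, $t_0=t_1$ and
$$\psi_0=N^{1/2}\varphi(N(x-x_1)),$$
where $\widehat\varphi\in C_c^\infty(\frac12,2)$, $\|\varphi\|_2=1$ and $\varphi(0)\ne0$. We have $|x_1|\le R_0-1$, because $(t_1,x_1)\in\Gamma$. So, up to $O(N^{-l})$ in $L^2$, $\psi_0$ is both forward and backward. Subtract the two versions of \eqref{test} and use \eqref{high}:
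\begin{equation}\label{up}
\Big|\int_{t_1-\tau}^{t_1+\tau}(e^{i\Theta}f,\psi)\,dt\Big|\lesssim\epsilon N^{\frac14+\gamma}\log N .
\end{equation}

We now compute the left side. By dispersion and non-stationary phase,
$$|\psi(t,x)|\lesssim N^{1/2}\big(1+N^2|t-t_1|+N|x-x_1|\big)^{-1/2}.$$
Hence the discs of Step 1 that are away from $(t_1,x_1)$ contribute $O(\epsilon)$. The disc around $(t_1,x_1)$ has radius $O(N^{-3})$. On it, $\psi=N^{1/2}(\varphi(0)+o(1))$. By \eqref{hol} and \eqref{B}, $e^{i\Theta}u$ differs there by $o(1)$ from its value at $(t_1,x_1)$, whose modulus is $\gtrsim1$. A change of variables shows that the integral of $\Psi_N(Z_u)\ge0$ over this disc is comparable to $\epsilon$. So the left side of \eqref{up} is $\gtrsim\epsilon N^{1/2}$. Since $\gamma<\frac14$, this is impossible for large $N$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
We first work in $\F_\delta$. The argument is the one behind Fort's theorem on points of continuity.

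\begin{lem}\label{fort}
For $\Phi$ in a dense subset of $\F_\delta$, every $A\in\mathbb N$ and every $\nu\in\M_A(\Phi)$, the set of $v$ satisfying \eqref{bad} is $\nu$-null.
\end{lem}
\begin{proof}
Consider the sets
$$Y=\Big\{v\in X_A:\ \sup_{|t|\le1}\|v(t)-w(t)\|_2\le s\Big\}.$$
Here $w$ runs through a countable dense subset of $C([-1,1];L^2)$, and $0<s<\sup_t\|w(t)\|_2$ is rational. Each $Y$ is compact in $X_A\setminus\{0\}$. By vague compactness, the sets
$$\mathcal C(A,Y,m)=\{\Phi\in\F_\delta:\ \nu(Y)\ge1/m\text{ for some }\nu\in\M_A(\Phi)\}$$
are closed. By Baire's theorem, the $\Phi$ that lie on none of their boundaries are dense in $\F_\delta$. Fix such a $\Phi$, and let $\nu\in\M_A(\Phi)$.

Almost every $v$ is a solution that lies in no $\nu$-null set $Y$. Suppose that such a $v$ satisfies \eqref{bad}, and take $r$ from Proposition \ref{rad}. Choose $Y\ni v$ with $2s<r$. Then $\Phi$ is an interior point of $\mathcal C(A,Y,m)$ for some $m$. So there is $k$ such that $(h,\Psi+\Psi_N)\in\mathcal C(A,Y,m)$ for large $N$, where $\Psi_N$ is given by the proposition for this $k$. By Lemma \ref{rec}, the equation for $(h,\Psi+\Psi_N)$ has a non-radiating solution in $Y$. This contradicts Proposition \ref{rad}.
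\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $Q(v)=|v(0,0)|^4\min(|\Delta_v(0,0)|,1)$. By \eqref{nu}, the set $\{|v(0,0)|\le\theta\}$ contributes at most $\theta^2A^2$ to $\int Q\,d\nu$. So this integral is continuous in $(\Phi,\nu)$, and the sets
$$\mathcal C_{A,m}=\Big\{\Phi\in\F:\ \int Q\,d\nu\ge1/m\text{ for some }\nu\in\M_A(\Phi)\Big\}$$
are closed.

Choose $\theta$ with $\theta^2A^2<1/m$. By the $H^1$ bound there is $\delta_0>0$ such that $|v(0,0)|\ge\theta$ implies $n(0,0)>\delta_0$. By Lemma \ref{fort}, the complement of $\mathcal C_{A,m}$ contains a dense subset of $\F_\delta$ for every $\delta\le\delta_0$. It is therefore dense in $\F$. Define
$$\mathcal R=\F\setminus\bigcup_{A,m\in\mathbb N}\mathcal C_{A,m}.$$
This is a dense $G_\delta$ set.

Let $\Phi\in\mathcal R$, and let $u\ne0$ be a bounded solution. Extend it by $u(0)$ to $t<0$, so that $u\in X_A$ for some $A\in\mathbb N$. On $X_A\setminus\{0\}$ consider
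$$\nu_T=\frac1T\int_0^T\!\!\int_\R\delta_{u(\cdot+t,\,\cdot+x)}\,dx\,dt .$$
We have $\int|v(s,y)|^2d\nu_T=\|u(0)\|_2^2$ for all $(s,y)$. So the $\nu_T$ are uniformly bounded on compact sets. The effects of a time shift, and of the extension to $t<0$, are $O(1/T)$ on each compact set. Hence every vague limit as $T\to\infty$ lies in $\M_A(\Phi)$, and $\int Q\,d\nu_T\to0$.

In other words, the bounded function
$$y(t)=\int|u|^4\min(|\Delta_u|,1)\,dx$$
has mean zero on $[0,\infty)$. So has $\tilde y(t)=\int_0^\infty e^{-|t-s|}y(s)\,ds$. By the Koopman--von Neumann lemma, $\tilde y\to0$ along a set $\mathcal T$ of density one.

Let $t_k\to\infty$ in $\mathcal T$, and let $x_k$ be arbitrary. Any limit $v$ of $u(\cdot+t_k,\cdot+x_k)$ in $X_A$ is a solution with $|v|\Delta_v\equiv0$. By Lemma \ref{rigid}, it is zero or a solitary wave. The theorem now follows from (F3).
\end{proof}

\section{Strong instability of the solitary wave solutions}
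In this section $\sigma>\sqrt3$, $q_0$ is as in Theorem \ref{T1}, and $\phi=\phi_{q_0}$. Since $|g(\rho)-\rho^\sigma/(\sigma+1)|\le\|\Phi\|_0$, we have
\begin{equation}\label{close}
|S_q^\Phi(u)-S_{q_0}(u)|\lesssim\big(\|\Phi\|_0+|q-q_0|\big)L(u),\qquad u\in H^1 .
\end{equation}

\subsection{Variational estimates}

\begin{lem}\label{bar}
For $(q,\Phi)$ near $(q_0,0)$, every $u\in H^1$ with $J(u)\le J(\phi_q^\Phi)$ satisfies
$$S_q^\Phi(u)\ge d^\Phi(q)\,\frac{\max(J(u),0)}{J(\phi_q^\Phi)} .$$
\end{lem}
\begin{proof}
Suppose that this fails for some $u_k$ and $(q_k,\Phi_k)\to(q_0,0)$. Write $S_k$, $d_k$, $\phi_k$ for the corresponding objects, and put $\theta_k=J(u_k)/J_*\le1+o(1)$. By \eqref{close}, $\theta_k>0$ and $L(u_k)\le(1+o(1))J_*\theta_k$. By \eqref{sob}, $L(u_k)\ge J_*\theta_k^{1/(\sigma+1)}$. Hence $\theta_k\to1$ and $L(u_k)\to J_*$.

By \eqref{split} and \eqref{sob}, the profiles of $u_k$ satisfy
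$$\sum_l L_l\le J_*,\qquad\sum_l L_l^{\sigma+1}\ge J_*^{\sigma+1},$$
where $L_l$ is the value of $L$ on the $l$-th profile. So there is a single nonzero profile, it is optimal in \eqref{sob}, and the convergence is strong. Using the symmetries, we may assume that $y_k=u_k-\phi_k\to0$ in $H^1$ and that $y_k\perp i\phi,\partial_x\phi$. Then
$$s_k:=J(\phi_k)-J(u_k)=-\langle J'(\phi),y_k\rangle+o(\|y_k\|_{H^1}),\qquad 0\le s_k\to0 .$$
Taylor's formula and \eqref{coer} give
$$S_k(u_k)\ge d_k-Cs_k^2\ge d_k\big(1-s_k/J(\phi_k)\big)$$
for large $k$. This is a contradiction.
\end{proof}

\begin{lem}\label{poh}
Let $\|\Phi\|_1\le1$, and let $e^{i\omega t}w(x-ct)$ be a solitary wave of \eqref{p} with $M(w)\le m_0$. Put $D=\|\partial_xw\|_2$. Then
$$c^2\le4\omega,\qquad\big|\omega\|w\|_2^2-D^2\big|\le C,\qquad E(w)\ge\frac{\sigma^2-3}{2(\sigma+1)^2}D^2-C(1+D),$$
where $C$ depends only on $\sigma$, $K$ and $m_0$.
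\end{lem}
\begin{proof}
The profile solves
\begin{equation}\label{prof}
w''+i(W-c)w'-\omega w=Vw,
\end{equation}
with $W(\rho),V\in L^1$ and $\|V\|_\infty\le C$. If $c^2>4\omega$, all solutions of the constant coefficient part are bounded. Gronwall's inequality then excludes a nonzero decaying solution of \eqref{prof}. So $c^2\le4\omega$.

Multiplying \eqref{prof} by $\bar w'$ gives $(|w'|^2-\omega\rho)'=V\rho'$. Let $\alpha(x)=x\chi(x/R)$, where $\chi$ is a cutoff equal to $1$ near $0$. We have
$$\int\alpha V\rho'=\int\alpha\Psi\rho'+\rho\,\partial_1\Psi\,K*(\alpha\rho')+\rho\,\partial_2\Psi\,K'*(\alpha\rho').$$
An integration by parts shows that $K*(\alpha\rho')-\alpha n'$ and $K'*(\alpha\rho')-\alpha n''$ are $O(\|\alpha'\|_\infty\|\rho\|_1)$. Hence $\int\alpha V\rho'=\int\alpha(\rho\Psi)'+O(1)=O(1)$. Letting $R\to\infty$ proves the second claim.

The imaginary part of \eqref{prof} times $\bar w$ gives $2j+G(\rho)=c\rho$. Multiply this by $j/\rho$ on $\{\rho>0\}$ and integrate. With $\kappa^2=\int j^2/\rho\le D^2$, we get
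$$2\kappa^2-\frac J{\sigma+1}=c\int j+O(D).$$
The real part, together with the second claim, gives
$$2D^2-J=c\int j+O(1+D).$$
Therefore
\begin{equation}\label{id}
\begin{aligned}
\frac J{\sigma+1}&=\frac2\sigma(D^2-\kappa^2)+O(1+D),\\
c\int j&=2\kappa^2-\frac2\sigma(D^2-\kappa^2)+O(1+D).
\end{aligned}
\end{equation}
When $\Phi=0$, all error terms in this proof vanish.

We have $|c\int j|\le2\sqrt\omega\|w\|_2\,\kappa\le2(D+C)\kappa$. The second identity in \eqref{id} then gives
$$D^2-\kappa^2\le\sigma\kappa(D+\kappa)+O(1+D),$$
so $\kappa\ge D/(\sigma+1)-C$. Inserting this into
$$2E=D^2-\frac2\sigma(D^2-\kappa^2)+O(1+D)$$
proves the last claim.
\end{proof}

\subsection{Absence of solitary waves}
We begin with the unperturbed waves, both stable and unstable.

\begin{lem}\label{none}
Let $\phi_q\in H^1$ be a solitary wave profile of \eqref{g}, possibly with $c=2\sqrt\omega$. If $q\ne q_0$ and $I(\phi_q)\le0$, then $S_{q_0}(\phi_q)>d(q_0)$.
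\end{lem}
\begin{proof}
If $I(\phi_q)=0$, this follows from (F1). Assume $I(\phi_q)<0$. Put $e=q_0-q$ and $y(s)=d(q+se)$ for $0\le s\le1$. The points $q+se$ with $s>0$ satisfy $c^2<4\omega$.

The function $y$ is $C^1$ up to $s=0$ even at the endpoint. Indeed, then $\sigma<2$, and \eqref{phi} gives $|\phi_{q+se}|^{2\sigma}\lesssim(1+x^2)^{-1}$. So $M$ and $\int\rho^{\sigma+1}$ are continuous in $s$, and they determine $P$ and $E$ through the identities in the proof of Lemma \ref{poh}.

Since $\nabla d=(M,P)$, we have
$$S_{q_0}(\phi_q)=y(0)+y'(0),\qquad I(\phi_q)=2y'(0)<0 .$$
We claim that $y''(s)<0$ whenever $0<s<1$, $y'(s)<0$ and $z\ne z_0$ at $q+se$. The segment meets $\{z=z_0\}$ at most twice. So the claim implies that $y'$ is strictly decreasing, and then $d(q_0)=y(1)<y(0)+y'(0)$, as required.

If $z>z_0$, the claim is in Lemma \ref{hess}. Let $z<z_0$, so that $z<0$. By scaling, assume $q+se=(1,2z)$. Then
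$$c_0\ge2z\sqrt{\omega_0}\ge z(1+\omega_0),$$
which gives $e_2\ge ze_1$. The condition $y'(s)<0$ reads $e_1+pe_2<0$, where $|z|<p<1$. These two inequalities force $e_1<0$ and $|z|\le e_2/|e_1|<1/p<1/|z|$. Consequently
$$\frac{(e_1+e_2)^2}{(e_1-e_2)^2}\le\Big(\frac{1-|z|}{1+|z|}\Big)^2\le\frac{1+z}{1-z}.$$
Since $p-(\sigma-1)<p+\sigma-1$, formula \eqref{dd} gives $y''(s)<0$.
\end{proof}

\begin{prop}\label{empty}
Let $(q,\Phi)$ be close enough to $(q_0,0)$, and let $(d^\Phi)''(q)\le0$. Then $\K_q^\Phi$ contains no profile $w$ of a solitary wave of \eqref{p} with $M(w)\le m_0$.
\end{prop}
\begin{proof}
Suppose that such profiles $w_k$ exist for $(q_k,\Phi_k)\to(q_0,0)$, and let $q_k'$ be their frequencies and speeds. Write $d_k=d^{\Phi_k}$.

We have $S^{\Phi_k}_{q_k}(w_k)\ge E(w_k)-C(1+\|\partial_xw_k\|_2)$. By Lemma \ref{poh} and $\sigma>\sqrt3$, the sequence $w_k$ is bounded in $H^1$. Since $J(w_k)\ge J_*-o(1)$, its mass is bounded below. So Lemma \ref{poh} also bounds $q_k'$, and we may assume $q'_k\to q'$.

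Apply (F3) to $w_k$. Each nonzero profile solves \eqref{prof} with $\Phi=0$ and parameter $q'$. By (F1) it equals $\phi_{q'}$ up to symmetries. So there is a finite number $m\ge1$ of them. By \eqref{split} and \eqref{close},
$$mJ(\phi_{q'})\ge J_*,\qquad mS_{q_0}(\phi_{q'})\le d(q_0).$$
Since $I=2S_{q_0}-\frac\sigma{\sigma+1}J$, we get $I(\phi_{q'})\le0$. Lemma \ref{none} now gives $q'=q_0$. Then $m=1$ and $L(w_k)\to J_*$, so $w_k\to\phi$ in $H^1$ up to symmetries. By Lemma \ref{cont}, $w_k=\phi_{q_k'}^{\Phi_k}$ up to symmetries, for large $k$.

Put $e_k=q_k'-q_k$. Then
\begin{equation}\label{tay}
\begin{aligned}
0>S_{q_k}^{\Phi_k}(w_k)-d_k(q_k)&=d_k(q_k')-\nabla d_k(q_k')\cdot e_k-d_k(q_k)\\
&=-\int_0^1s\,d_k''(q_k+se_k)(e_k,e_k)\,ds .
\end{aligned}
\end{equation}
In particular $e_k\ne0$, and we may assume $e_k/|e_k|\to e$. By \eqref{tay}, $d''(q_0)(e,e)\ge0$. If $c_0>2z_0\sqrt{\omega_0}$, this contradicts Lemma \ref{hess}.

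In the critical case, \eqref{dd} shows that $e$ is a multiple of $(\sqrt{\omega_0},1)$. We have $J(\phi_{q'_k}^{\Phi_k})>J(\phi_{q_k}^{\Phi_k})$ and $J(\phi_q)=\frac{2\sigma+2}\sigma d(q)$. By Lemma \ref{cont}, $\nabla d(q_0)\cdot e\ge0$. Since
$$\nabla d(q_0)\cdot(\sqrt{\omega_0},1)=\sqrt{\omega_0}\,M(\phi)(1+p)>0,$$
the multiple is positive. Hence $z$ has a positive derivative in the direction $e$. Then \eqref{dd} and $p'(z_0)<0$ give $d'''(q_0)(e,e,e)<0$.

This number is the derivative, in the direction $e$, of the largest eigenvalue of $d''$, which is simple at $q_0$. By Lemma \ref{cont}, for large $k$ the largest eigenvalue of $d_k''(q_k+se_k)$ decreases in $s\in[0,1]$. It is nonpositive at $s=0$ by hypothesis. This contradicts \eqref{tay}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Take a neighborhood in which Lemma \ref{bar} and Proposition \ref{empty} hold. Suppose that $u$ is a global, bounded, admissible solution with $u(0)\in\K_q^\Phi$ and $M(u(0))\le m_0$. Then
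$$S_q^\Phi(u(t))\le S_q^\Phi(u(0))<d^\Phi(q)\qquad(t\ge0).$$
The function $J(u(t))$ is continuous, and by Lemma \ref{bar} it never equals $J(\phi_q^\Phi)$. So $J(u(t))>J(\phi_q^\Phi)$ for all $t$.

Theorem \ref{T2} and \eqref{split} give profiles $\phi_l$, each zero or a solitary wave profile of \eqref{p}, with $M(\phi_l)\le m_0$ and
$$\sum_lS_q^\Phi(\phi_l)<d^\Phi(q),\qquad\sum_lJ(\phi_l)\ge J(\phi_q^\Phi).$$
If $J(\phi_l)\le J(\phi_q^\Phi)$ for all $l$, then Lemma \ref{bar} gives $\sum S_q^\Phi(\phi_l)\ge d^\Phi(q)$, which is false. So some profiles have $J(\phi_l)>J(\phi_q^\Phi)$. The others have nonnegative action, by Lemma \ref{bar} again. Hence one of the former has action less than $d^\Phi(q)$, and lies in $\K_q^\Phi$. This contradicts Proposition \ref{empty}.

Finally, $\langle(S_q^\Phi)''(\phi_q^\Phi)\phi_q^\Phi,\phi_q^\Phi\rangle<0$ near $(q_0,0)$, by (F2). Also $J$ is homogeneous of degree $2\sigma+2$. So $(1+s)\phi_q^\Phi\in\K_q^\Phi$ for all small $s>0$. If $m_0>M(\phi_{q_0})$ and the neighborhood is small, these data have mass at most $m_0$. This proves the strong instability. \qed

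\section*{Appendix: Proof of Lemma \ref{hess}}
Write $M$ and $P$ for their values at $\phi_q$. By \cite[Lemma A.3]{LSS} and \cite[Lemmas 2 and 3]{GNW},
$$\partial_cM=\partial_\omega P,\qquad\partial_cP=\omega\partial_\omega M,\qquad\|\partial_x\phi_q\|_2^2=2\omega M,\qquad\tfrac c2M+P>0 .$$
The third relation and the Cauchy--Schwarz inequality give $|p|<1$. The fourth gives $p>-z$.

Under $(\omega,c)\mapsto(s^2\omega,sc)$, the quantities $M$ and $P$ are multiplied by $s^{1/\sigma-1}$ and $s^{1/\sigma}$. So $p$ depends only on $z$. Differentiating at $s=1$ and using the first two relations, we find
$$2\omega\partial_\omega M+2z\sqrt\omega\,\partial_cM=-\frac{\sigma-1}\sigma M,\qquad2\sqrt\omega\,\partial_cM+2z\omega\partial_\omega M=\frac p\sigma M .$$
Thus
$$\alpha_\pm:=\omega\partial_\omega M\pm\sqrt\omega\,\partial_cM=\frac{\pm p-(\sigma-1)}{2\sigma(1\pm z)}\,M .$$
Since $d''(e,e)=\frac12\sum_\pm\alpha_\pm(e_1/\sqrt\omega\pm e_2)^2$, this proves \eqref{dd}. For $\sigma\ge2$ the remaining claims follow from $|p|<1$.

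Let $\sigma<2$ and $\omega=1$. Then
$$Mp'(z)=2(\partial_\omega M-p\,\partial_cM)=(1-p)\alpha_++(1+p)\alpha_- .$$
Wherever $p=\sigma-1$ we have $\alpha_+=0$ and $\alpha_-<0$, so $p'<0$. Hence $p-(\sigma-1)$ has at most one zero. It is positive near $z=-1$, because $p>-z$. At $z=0$, \eqref{id} with $\Phi=0$ gives $\kappa^2=D^2/(\sigma+1)$. So for $\sigma>\sqrt3$,
$$p(0)^2\le\frac{\kappa^2}{D^2}=\frac1{\sigma+1}<(\sigma-1)^2 .$$
There is therefore exactly one zero. It is negative, and $p<\sigma-1$ to its right.

It remains to show that $p+\sigma-1>0$. In the integral of $|\phi_q|^2$, use \eqref{phi} and substitute $\cosh(2\sigma\sqrt{1-z^2}\,x)-z=(1-z)(1+s^2)$. This gives
$$M=C_\sigma(1+z)^{\frac1\sigma-\frac12}\int_0^\infty(1+s^2)^{-\frac1\sigma}\Big(1+\frac{1-z}2s^2\Big)^{-\frac12}ds .$$
So $\alpha_+-\alpha_-=2\partial_cM>0$. Where $p\le\sigma-1$ we have $\alpha_+\le0$, hence $\alpha_-<0$, that is, $p+\sigma-1>0$. Where $p>\sigma-1$ this is obvious. Thus $\det d''$ vanishes only at the zero found above, which is therefore the number $z_0$ of \cite{LSS}, and $d''$ is negative definite for $z>z_0$. \qed

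\end{document}
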